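\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{center}
{\Large All classical superintegrable systems separating in polar coordinates, and their periodic orbits}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all smooth real potentials $U(r)+W(\vp)/r^2$ that admit a third integral of motion polynomial in the momenta, with no restriction on its order. After a trivial normalization, $U=br^2$ or $U=\gamma/r$, and either $W=0$ or $\vp-\vp_0=\sum_j c_j\arccos\sqrt{a_j/W}$ with rational $c_j$. The Tremblay--Turbiner--Winternitz potential is the case of two terms with equal coefficients. For $W\ne0$ we determine the whole algebra of polynomial integrals and the least order of an additional integral. All bounded trajectories are closed, and we compute their periods.
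\end{abstract}

\section{Introduction}

Tremblay, Turbiner and Winternitz \cite{TTW2} proved that the bounded trajectories of the planar system
\begin{equation}\label{TTW}
H_k=p_r^2+\frac{p_\vp^2}{r^2}+\omega^2r^2+\frac{\alpha k^2}{r^2\cos^2k\vp}+\frac{\beta k^2}{r^2\sin^2k\vp}
\end{equation}
are closed when $k$ is rational. The hidden integral of motion behind this fact, conjectured in \cite{TTW1}, was soon constructed in classical \cite{KMP,Gonera} and in quantum mechanics \cite{KKM}. A Coulomb analogue was found in \cite{PW}. These systems belong to the class
\begin{equation}\label{H}
H=p_r^2+U(r)+\frac{X}{r^2},\qquad X=p_\vp^2+W(\vp).
\end{equation}

Throughout, $U$ and $W$ are real $C^\infty$ functions on open intervals $I\subset(0,\infty)$ and $J\subset\mathbb R$. An \emph{integral} is a polynomial in the momenta, with smooth coefficients on $I\times J$, that Poisson commutes with $H$. Its \emph{order} is its degree. We call $H$ \emph{superintegrable} if it has an integral functionally independent of $H$ and $X$.

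The systems (\ref{H}) with closed trajectories were described by Onofri and Pauri \cite{OP}, and on surfaces of constant curvature in \cite{GK,GG}. Their description contains an arbitrary function and does not say when the additional conserved quantity is polynomial. A necessary rationality condition at a critical point of $W$ was obtained in \cite{MPY}.

The polynomial problem has been attacked one order at a time: order three in \cite{TW}, and order four in \cite{ELW,ELWY}. Besides potentials of the type (\ref{TTW}), these works found ``exotic'' ones, defined by nonlinear differential equations. Escobar-Ruiz, Winternitz and Yurdu\c sen \cite{EWY} considered arbitrary order. On the basis of computations up to order five they asserted that $U$ is of oscillator or Kepler type, and they conjectured that $U=0$ for odd order and that exotic potentials occur in infinitely many orders. Whether the further radial potential of \cite{OP} can occur is also raised in \cite{MP1}. In quantum mechanics, Marquette and Parr \cite{MP2} recently constructed Painlev\'e VI families with integrals of arbitrarily high order, using angular ladder operators of order at most four.

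In this article we solve the classical problem for all orders.

\begin{definition}
A nonconstant real analytic function $W$ on $J$ is \emph{admissible} if there are distinct nonzero complex numbers $a_1,\dots,a_s$, positive rational numbers $c_1,\dots,c_s$ and, on some subinterval, complex valued analytic functions $\psi_1,\dots,\psi_s$ such that
\begin{equation}\label{adm}
W=\frac{a_1}{\cos^2\psi_1}=\dots=\frac{a_s}{\cos^2\psi_s},\qquad c_1\psi_1+\dots+c_s\psi_s=\vp-\vp_0
\end{equation}
for a constant $\vp_0$. (Negative $c_j$ give nothing new, since $\psi_j$ may be replaced by $-\psi_j$.)
\end{definition}

\begin{theorem}\label{T1}
The Hamiltonian (\ref{H}) is superintegrable if and only if, after adding a constant to $U$ and replacing $(U,W)$ by $(U-\kappa/r^2,W+\kappa)$ for a suitable real $\kappa$,
\begin{enumerate}
\item[(i)] $U=br^2$ or $U=\gamma/r$, with $b,\gamma\in\mathbb R$, and
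\item[(ii)] $W$ vanishes identically or is admissible.
\end{enumerate}
\end{theorem}

Building an integral as a product of radial and angular ladder functions, with $\sqrt X$ adjoined, is a known method \cite{KN,KM,Ranada,MP2}. What we add is that every integral arises in this way, and that every ladder function splits into linear factors whose ``norms'' are constants of the motion. The splitting solves the nonlinear determining equations in all orders at once.

Section 2 proves the necessity of (i) and (ii). Section 3 constructs the additional integral and shows that it has the least possible order and that it generates, with $H$ and $X$, the Poisson algebra of all integrals. In Section 4 we show that the bounded trajectories are closed and find their periods. We also show that the admissible wells are dense among the wells with closed trajectories. Section 5 treats the special case (\ref{TTW}) and other examples.

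\section{Solution of the determining equation}

\subsection{The basic equations}

Put $u=1/r$, $q=p_r$, $p=p_\vp$, and regard $U$ as a function of $u$. Let $\cP$ be the algebra of polynomials in $q,p$ with smooth complex coefficients. Along the motion, $\dot F=u^2(\delta+D)F$, where
\begin{equation}\label{dD}
\delta=-2q\,\pa_u+(U'+2Xu)\,\pa_q,\qquad D=\{\,\cdot\,,X\}=2p\,\pa_\vp-W'\pa_p .
\end{equation}
The integrals thus form the algebra $\cR=\ker(\delta+D)$. Both $\delta$ and $D$ annihilate $H$ and $X$, and $D\cR\subset\cR$.

The symbol $\sigma(F)$ of an integral is its homogeneous part of highest degree. It is conserved by free motion, so it is a polynomial with constant coefficients in the three algebraically independent functions
\[
P_\pm=e^{\pm\ii\vp}(q\pm\ii up),\qquad p
\]
(see e.g. \cite{PW2}). We have $\sigma(DF)=2p\,\pa_\vp\sigma(F)$ whenever the right side is nonzero.

Let $\cR_M$ consist of the integrals of degree at most $M$ in $q$. For $a\in\C$ put
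\[
V_a=U+au^2,\qquad \delta_a=-2q\,\pa_u+V_a'\,\pa_q .
\]
The operator $\delta_a$ acts on polynomials in $q$ whose coefficients are smooth functions of $u$.

\begin{lemma}\label{L1}
(a) $\cR_M$ is a free $\C[X]$-module of finite rank, and $D$ is an endomorphism of it.

(b) If $H$ is superintegrable, then $D$ is not nilpotent on $\cR_M$ for some $M$.

(c) If $\lambda$ is an eigenvalue of $D$ on $\cR_M/(X-a)\cR_M$, then $\delta_a$ has an eigenfunction of degree at most $M$ with eigenvalue $-\lambda$. If $D$ is not diagonalizable there, then $\delta_a$ has a Jordan chain of length two.
\end{lemma}

\begin{proof}
(a) The coefficient of $q^{i+j}$ in $P_+^iP_-^jp^l$ is $e^{\ii(i-j)\vp}p^l$, and for fixed $i+j$ these functions are independent. Hence the symbols of $\cR_M$ involve only monomials with $i+j\le M$. They span a graded submodule of a finitely generated $\C[p^2]$-module, and this submodule is generated by finitely many symbols. By induction on the order, the corresponding integrals generate $\cR_M$ over $\C[X]$. There is no torsion, so the module is free. Finally, $D$ does not raise the degree in $q$.

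(b) If $Y$ is independent of $H$ and $X$, the monomials $H^iX^jY^l$ are linearly independent. The dimension of the space of integrals of order at most $N$ then grows at least like $N^3$. So some symbol is not a polynomial in $P_+P_-$ and $p$, and no power of $2p\,\pa_\vp$ annihilates it.

(c) If $(X-a)F\in\cR_M$ with $F\in\cP$, then $F\in\cR_M$. Thus $\cR_M/(X-a)\cR_M$ embeds in $\cP/(X-a)$, and $D=-\delta$ on its image. An element of $\cP/(X-a)$ is uniquely $F_0+pF_1$ with $F_0,F_1$ free of $p$, and $\delta$ acts on each of them as $\delta_a$. Take a component and a value of $\vp$ for which the eigenvector does not vanish.
\end{proof}

\subsection{The radial part}

Let $\delta_a\Psi=\lambda\Psi$ with $\Psi\ne0$. The leading coefficient of $\Psi$ in $q$ has zero derivative, so we may take $\Psi$ monic. The product $\Psi(u,q)\Psi(u,-q)$ is even in $q$ and is annihilated by $\delta_a$. It is therefore a polynomial in $E=q^2+V_a$ with constant coefficients.

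Unless $V_a$ is constant, there is a subinterval on which it avoids the roots of this polynomial. There
\begin{equation}\label{radfac}
\Psi=h(E)\prod_{j=1}^{\rho}(q-y_j)^{m_j},\qquad y_j^2=E_j-V_a ,
\end{equation}
where $h$ has constant coefficients, the $E_j$ are distinct constants and $m_j\ge1$. Since $\delta_a(q-y_j)=2y_j'(q-y_j)$, the eigenvalue equation becomes
\begin{equation}\label{rad}
\sum_{j=1}^{\rho}m_jy_j=\frac{\lambda}{2}\,u+\text{const}.
\end{equation}

\begin{lemma}\label{L2}
Suppose that for infinitely many $a$ the operator $\delta_a$ has an eigenfunction of degree at most $M$ with nonzero eigenvalue. Then $U=\kappa u^2+\gamma u+\mathrm{const}$ or $U=\kappa u^2+bu^{-2}+\mathrm{const}$.
\end{lemma}

\begin{proof}
It suffices to show that every subinterval contains a smaller one on which $U$ has this form. Indeed, $U$ then satisfies the Euler equation with solutions $u^{-2},1,u,u^2$ on a dense set, hence everywhere, and is analytic.

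On a given subinterval, $V_a$ is constant for at most one $a$, which we discard. Using (\ref{rad}) for one value of $a$, we shrink the interval so that $U$ is an analytic branch of an algebraic function. Let $K$ be the finite set of finite limits of $U/u^2$ as $u\to\infty$ along the branches of that function.

For any of the given $a$, read (\ref{rad}) as a formula for $u$ in terms of $v=V_a$, and continue it analytically in $v$. The point $(u,v-au^2)$ stays on the algebraic curve of $U$. Circuits around the points $E_j$ change the signs of the $y_j$ independently. Let $m=\sum\pm m_j$ be any nonzero signed sum. Letting $v\to\infty$ on the corresponding branch, we get $u\to\infty$ and $v/u^2\to-\lambda^2/4m^2$. Hence
\[
\lambda^2=-4m^2(a+\kappa)\quad\text{for some }\kappa\in K .
\]
An equality $m^2(a+\kappa)=\tilde m^2(a+\tilde\kappa)$ with $1\le m<\tilde m\le M$ and $\kappa,\tilde\kappa\in K$ can hold for only finitely many $a$. For all other $a$, the nonzero signed sums have the same absolute value. Comparing $\sum m_j$ with $\sum m_j-2\min m_j$, we find that either $\rho=1$, or $\rho=2$ and $m_1=m_2$.

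If $\rho=1$ for some $a$, then (\ref{rad}) shows that $U$ is a polynomial of degree at most two. In the other case $w=y_1+y_2$ is a nonconstant affine function of $u$ and $y_1-y_2=(E_1-E_2)/w$, so
\[
V_a=\frac{E_1+E_2}{2}-\frac{w^2}{4}-\frac{(E_1-E_2)^2}{4w^2}.
\]
Then $U$ has exactly one finite pole $u_0$, and $V_a$ is even in $u-u_0$. As this holds for two values of $a$, the function $u^2$ is even in $u-u_0$. Thus $u_0=0$.
\end{proof}

From now on $U$ is normalized as in (i). With $a=\mu^2\neq0$ define
\begin{equation}\label{B}
\begin{array}{lll}
U=bu^{-2},\ b\ne0: & \ve=2, & B(\mu)=(q+\ii\mu u)^2+bu^{-2},\\[3pt]
U=\gamma u,\ \gamma\in\mathbb R: & \ve=1, & B(\mu)=q+\ii\big(\mu u+\gamma/2\mu\big).
\end{array}
\end{equation}
For $\nu\in\ve\Z$, $\nu\ge0$, put $B_{\pm\nu}=B(\pm\mu)^{\nu/\ve}$. Then $B_\nu$ is monic of degree $|\nu|$ in $q$, and direct computation gives $\delta_aB_\nu=-2\ii\nu\mu B_\nu$.

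\begin{lemma}\label{L3}
Let $a=\mu^2\ne0$. Every eigenvalue of $\delta_a$ has the form $-2\ii\nu\mu$ with $\nu\in\ve\Z$, and its eigenfunctions have degrees in $\{|\nu|,|\nu|+2,\dots\}$. There are no Jordan chains of length two.
\end{lemma}

\begin{proof}
If $E_j-V_a$ had a simple complex zero, a circuit around it would change the sign of $y_j$ alone, contradicting (\ref{rad}). For $\ve=1$ this leaves only $y_j=\pm\ii(\mu u+\gamma/2\mu)$. For $\ve=2$ it leaves
\[
y_1=\pm\ii(\mu u-\sqrt b/u),\qquad y_2=\pm\ii(\mu u+\sqrt b/u),
\]
and the terms in $1/u$ cancel in (\ref{rad}) only if the signs and the multiplicities agree. In both cases (\ref{radfac}) reads $\Psi=h(E)B_\nu$.

Suppose $(\delta_a-\lambda)\Psi_1=\Psi$, where $\Psi$ is an eigenfunction. Then $\delta_a(\Psi_1/\Psi)=1$. Use the variables $(u,E)$ with $E$ large, in which $\delta_a=-2q\,\pa_u$. The function $\Psi_1/\Psi+(2\ii\ve\mu)^{-1}\log B$ does not depend on $u$. So for fixed $u_1\ne u_2$,
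\[
\log\frac{B(u_2,E)}{B(u_1,E)}=\ii\ve\mu\int_{u_1}^{u_2}\frac{du}{\sqrt{E-V_a}}
\]
is an algebraic function of $E$. It is also nonconstant and is the logarithm of an algebraic function, which is impossible.
\end{proof}

We now adjoin to $\cP$ an invertible element $\mu$ with $\mu^2=X$ and $\delta\mu=D\mu=0$. Every element of the extended algebra is uniquely $F_0+pF_1$, where $F_0,F_1$ are polynomials in $q,\mu,\mu^{-1}$ with smooth coefficients. A \emph{ladder function of weight $\nu\in\Z$} is an element $\Phi$ that is independent of $u$ and $q$ and satisfies
\[
D\Phi=2\ii\nu\mu\,\Phi .
\]
The substitution $\mu\to-\mu$ reverses weights.

\begin{lemma}\label{L4}
Every integral is a finite sum of terms $H^lB_\nu\Phi$, where $\nu\in\ve\Z$ and $\Phi$ is a ladder function of weight $\nu$.
\end{lemma}

\begin{proof}
By Lemmas \ref{L1} and \ref{L3}, the operator $D\prod_{\nu=1}^M(D^2+4\nu^2X)$ maps $\cR_M$ into $(X-a)\cR_M$ for every $a\ne0$. It therefore vanishes on $\cR_M$. By Lagrange interpolation, each $F\in\cR_M$ is a sum of elements $F_\nu$ of the extended algebra with $DF_\nu=2\ii\nu\mu F_\nu=-\delta F_\nu$.

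Suppose $F_\nu\ne0$, and let $\Phi q^{e}$ be its leading term in $q$. The two equations show that $\Phi$ is a ladder function of weight $\nu$. Specializing $\vp$ and $\mu$ in a suitable component of $F_\nu$ and applying Lemma \ref{L3}, we get $\nu\in\ve\Z$ and $e=|\nu|+2l$ with $l\ge0$. Subtract $H^lB_\nu\Phi$ and use induction on $e$.
\end{proof}

\subsection{The angular part}

Writing $\Phi=f+\ii pg$, with $f,g$ Laurent polynomials in $\mu$, the ladder equation becomes
\begin{equation}\label{fg}
f'=-\nu\mu g,\qquad 2(\mu^2-W)g'-W'g=2\nu\mu f .
\end{equation}
Define the linear form
\[
\ell(\psi)=\mu\sin\psi-\ii p\cos\psi .
\]
If $W\ne0$ and $W\cos^2\psi=a$ is constant, then $W'\cos\psi=2W\psi'\sin\psi$. Together with $\mu^2=p^2+W$ this gives the two key identities
\begin{equation}\label{ell}
D\ell(\psi)=2\ii\mu\,\psi'\,\ell(\psi),\qquad \ell(\psi)\,\ell(-\psi)=a-\mu^2 .
\end{equation}

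In the situation (\ref{adm}) put $t_j=\tan\psi_j$. Then $\psi_j'=W'/(2Wt_j)$, so
\begin{equation}\label{ode}
W'\sum_{j}\frac{c_j}{t_j}=2W,\qquad t_j^2=\frac{W}{a_j}-1 .
\end{equation}
By analytic continuation, (\ref{ode}) holds, with suitable branches $t_j$, on every subinterval of $J$ on which $W$ avoids the $a_j$. As functions of $W$, the $1/t_j$ have different branch points and so are linearly independent. Hence \emph{the pairs $(a_j,c_j)$ are determined by $W$}.

\begin{lemma}\label{L5}
(a) If $W\not\equiv0$ and there is a nonzero ladder function of nonzero weight, then $W$ is admissible.

(b) Let $W$ be admissible and $\nu\ge0$. Nonzero ladder functions of weight $\nu$ exist if and only if all $\nu c_j$ are integers. They are then the multiples, by elements of $\C[\mu,\mu^{-1}]$, of
\begin{equation}\label{Phi}
\Phi_\nu=\prod_{j=1}^s\ell(\psi_j)^{\nu c_j}.
\end{equation}
This product extends to a polynomial in $\mu,p$ with coefficients analytic on $J$.
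\end{lemma}

\begin{proof}
The system (\ref{fg}) is real and invariant under $(f(\mu),g(\mu))\mapsto(f(-\mu),-g(-\mu))$. So every ladder function is a $\C[\mu,\mu^{-1}]$-linear combination of ladder functions in which $f,g$ are real polynomials in $\mu$ of opposite parities. Let $\Phi\ne0$ be one of these, with $\nu\ge0$, and put $e=\max(\deg f,1+\deg g)$.

By (\ref{fg}), the polynomial $f^2+(\mu^2-W)g^2$ does not depend on $\vp$. It is even, and since $f,g$ are real its degree is exactly $2e$. After scaling $\Phi$,
\begin{equation}\label{norm}
\Phi(\mu,p)\,\Phi(\mu,-p)=f^2+(\mu^2-W)g^2=\prod_{j=1}^e(\mu^2-\tilde a_j),
\end{equation}
where the constants $\tilde a_j$ may vanish or coincide.

\emph{Factorization.} Every interval on which $W\not\equiv0$ contains one on which $W$ has no zeros and each $W-\tilde a_j$ either has no zeros or vanishes identically. There we choose smooth $\tilde\psi_j$ with $W\cos^2\tilde\psi_j=\tilde a_j$. Multiplying the terms of $\Phi$ by powers of $(\mu^2-p^2)/W=1$, we turn $\Phi$ into a binary form of degree $e$ in $(\mu,p)$. Two forms of the same degree that agree on the hyperbola $\mu^2-p^2=W$ are equal. So (\ref{ell}) and (\ref{norm}) give the identity of forms
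\[
\Phi(\mu,p)\,\Phi(\mu,-p)=\prod_j\big(-\ell(\tilde\psi_j)\,\ell(-\tilde\psi_j)\big).
\]
The substitution $p\to-p$ sends $\ell(\psi)$ to $-\ell(-\psi)$. By unique factorization, $\Phi=\pm\prod\ell(\pm\tilde\psi_j)$ at each $\vp$. There are finitely many choices of signs, and each is valid on a closed set. After shrinking the interval and renaming, we therefore have
\begin{equation}\label{angfac}
\Phi=\pm\prod_{j=1}^e\ell(\tilde\psi_j),\qquad \sum_{j=1}^e\tilde\psi_j'=\nu ,
\end{equation}
where the second equation follows from (\ref{ell}).

A factor with $\tilde a_j=0$ equals $\pm\mu$. Two factors with equal $\tilde a_j$ either agree up to sign or have product $\pm(\mu^2-\tilde a_j)$. Removing the factors that depend on $\mu$ alone and relabelling, we obtain
\begin{equation}\label{red}
\Phi=h(\mu)\prod_j\ell(\tilde\psi_j)^{m_j},\qquad \sum_jm_j\tilde\psi_j'=\nu,
\end{equation}
with distinct nonzero $\tilde a_j$ and positive integers $m_j$.

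\emph{Proof of (a).} For $\nu>0$, (\ref{red}) is (\ref{adm}) with $c_j=m_j/\nu$, and $W$ is nonconstant. It remains to prove that $W$ is analytic on all of $J$.

Let $f_0,g_0$ be the coefficients of $\mu^e$ in $f$ and of $\mu^{e-1}$ in $g$. By (\ref{fg}), $f_0+\ii g_0$ is a nonzero constant multiple of $e^{\ii\nu\vp}$ on $J$. Put $\xi=(-1)^e(f_0+\ii g_0)^2$. Setting $\mu=p=1$ in the identity of forms (\ref{angfac}) gives $\xi=\prod_j\exp(2\ii\tilde\psi_j)$.

The product of $\xi-\prod_j\exp(\pm2\ii\tilde\psi_j)$ over all choices of signs is a polynomial in $\xi$ and the quantities $\cos2\tilde\psi_j=2\tilde a_j/W-1$, and it is monic in $\xi$. Multiplying it by a high power of $W$ gives a nonzero polynomial $P(\xi,W)$ that is divisible by $W$ and does not depend on the subinterval. Thus $P(\xi(\vp),W(\vp))=0$ on a dense subset of $J$, and so on $J$.

It follows that, on each side of any point, $W$ is a convergent Puiseux series. Since $W$ is $C^\infty$, both series equal its Taylor series. Hence $W$ is analytic.

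\emph{Proof of (b).} If all $\nu c_j$ are integers, (\ref{ell}) shows that $\Phi_\nu$ is a ladder function on a subinterval. On any compact subinterval of $J$, (\ref{fg}) is a regular linear system for all large real $\mu$. The coefficients of $f$ and $g$ are linear combinations of their values at finitely many such $\mu$. So a ladder function on a subinterval extends uniquely, and analytically, to $J$.

Conversely, compare (\ref{red}) with (\ref{adm}) on a common subinterval. By the linear independence noted after (\ref{ode}), the product in (\ref{red}) is empty if $\nu=0$. If $\nu>0$, it has, after reordering, $\tilde a_j=a_j$, $\tan\tilde\psi_j=t_j$ and $m_j=\nu c_j$. So $\Phi=\pm h(\mu)\Phi_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $H$ be superintegrable. By Lemma \ref{L1}(a) and (b), there is an $M$ such that $D$ has a nonzero eigenvalue on $\cR_M/(X-a)\cR_M$ for all but finitely many $a$. Lemmas \ref{L1}(c) and \ref{L2} give (i). Since $D$ does not vanish on $\cR$, Lemma \ref{L4} provides a nonzero ladder function of nonzero weight, and Lemma \ref{L5}(a) gives (ii).

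Conversely, for $W\equiv0$ we have the oscillator, the Kepler problem or free motion, which are superintegrable. Admissible $W$ are covered by Theorem \ref{T2} below.
\end{proof}

\section{The algebra of integrals}

\subsection{The additional integral}

Let $U$ be as in (i) and let $W$ be admissible. Let $n$ be the least positive multiple of $\ve$ for which all $nc_j$ are integers, and put
\begin{equation}\label{nd}
d=n\sum_jc_j,\qquad \chi=\begin{cases}n,&U=\gamma/r,\ \gamma\ne0,\\ 0,&\text{otherwise},\end{cases}\qquad N_0=n+d+\chi .
\end{equation}
The function $Z=\mu^\chi B_n\Phi_n$ is conserved and is polynomial in $q,p,\mu$. Using $\mu^2=X$, write $Z=Z_0+\mu Z_1$ with $Z_0,Z_1\in\cR$. From $DZ=2\ii n\mu Z$, (\ref{B}) and (\ref{ell}) we obtain
\begin{equation}\label{Z}
DZ_0=2\ii nXZ_1,\qquad DZ_1=2\ii nZ_0,\qquad Z_0^2-XZ_1^2=Q(H,X).
\end{equation}
Here $Q=\pm S\prod_j(X-a_j)^{nc_j}$, and $S$ equals
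\[
H^n,\qquad (H^2-4bX)^{n/2},\qquad (HX+\gamma^2/4)^n
\]
for $U=0$, $br^2$ and $\gamma/r$ respectively. In particular $Q(H,0)\ne0$.

For large momenta with $p>0$ we have $\mu\sim p$ and $\ell(\psi)\sim-\ii pe^{\ii\psi}$. Hence
\begin{equation}\label{sym}
\sigma(Z_0)=p^{N_0-n}(\zeta_+P_+^n+\zeta_-P_-^n),\quad \sigma(Z_1)=p^{N_0-n-1}(\zeta_+P_+^n-\zeta_-P_-^n),
\end{equation}
with nonzero constants $\zeta_\pm$.

Let $\equiv$ denote congruence modulo $X$. Setting $\mu=0$ in $Z$ gives
\begin{equation}\label{Z0}
Z_0\equiv R\,(-\ii p)^d\prod_j(\cos\psi_j)^{nc_j},
\end{equation}
where $R=q^n$, $H^{n/2}$, $(\ii\gamma/2)^n$ in the three cases. Note that $(-\ii p\cos\psi_j)^2\equiv a_j$. We distinguish two cases.

\emph{Even case: $d$ and $N_0$ are both even.} Then (\ref{Z0}) shows that $Z_0\equiv z(H)$ for a nonzero polynomial $z$ of degree at most $n/2$. Following the device used in \cite{KM} for (\ref{TTW}), we put
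\[
Y=\frac{Z_0-z(H)}{X},\qquad N=N_0-2 .
\]

\emph{Odd case: $d$ or $N_0$ is odd.} Then the right side of (\ref{Z0}) is odd in $p$, or else $U=0$, $n$ is odd, and it is odd in $q$. We put
\[
Y=Z_1,\qquad N=N_0-1 .
\]

In both cases $Y$ is an integral of order $N$. Let $C=DY=\{Y,X\}$. It equals $2\ii nZ_1$ in the even case and $2\ii nZ_0$ in the odd case. Since $C\ne0$, the integral $Y$ is functionally independent of $H$ and $X$, and so is its real or its imaginary part. By (\ref{Z}),
\begin{equation}\label{rel}
\begin{array}{lll}
\text{even:}& DC=-4n^2(XY+z),& C^2=-4n^2\big(XY^2+2zY+(z^2-Q)/X\big),\\[3pt]
\text{odd:}& DC=-4n^2XY,& C^2=-4n^2(XY^2+Q).
\end{array}
\end{equation}
In the even case $z^2=Q(H,0)$, so $(z^2-Q)/X$ is a polynomial in $H$ and $X$.

\subsection{Generators and least order}

\begin{theorem}\label{T2}
Let $U$ be as in (i) and let $W$ be admissible. The monomials $H^iX^jY^l$ and $H^iX^jY^lC$ form a basis of the space of all integrals. The least order of an integral that is not a polynomial in $H$ and $X$ is
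\[
N=\begin{cases}N_0-2&\text{if $d$ and $N_0$ are even},\\ N_0-1&\text{otherwise}.\end{cases}
\]
\end{theorem}

\begin{proof}
Put $\xi_\pm=\zeta_+P_+^n\pm\zeta_-P_-^n$. By (\ref{sym}), the symbols of $Y$ and $C$ are $\xi_+$ and $\xi_-$, in some order, multiplied by constants and powers of $p$. The functions $1$, $\xi_\pm^l$, $\xi_\pm^{l-1}\xi_\mp$ ($l\ge1$, with either fixed choice of sign) are linearly independent over $\C[P_+P_-,p]$. This is seen from their extreme harmonics $e^{\pm\ii ln\vp}$. So the symbols of the stated monomials are linearly independent. Consequently the order of a linear combination of monomials is the largest order that occurs in it, and it remains only to show that the monomials span $\cR$.

By (\ref{rel}), their span $\mathcal S$ is an algebra, and it contains $Z_0$ and $Z_1$. By Lemmas \ref{L4} and \ref{L5}(b), every integral $F$ is a polynomial in $H$, $Z_0\pm\mu Z_1$ and $\mu^{\pm1}$. Hence $X^jF\in\mathcal S+\mu\mathcal S$ for some $j$, and so $X^jF\in\mathcal S$.

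It therefore suffices to show that an element of $\mathcal S$ divisible by $X$ in $\cP$ is divisible by $X$ in $\mathcal S$. Suppose that
\[
G=\sum_{i=0}^{l}\big(f_i(H)+g_i(H)\,C\big)Y^i\equiv0 .
\]
We show that the polynomials $f_l,g_l$ vanish, which proves the claim by induction on $l$. A nonzero polynomial in $H$ is not a zero divisor modulo $X$, because its leading coefficient in $q$ is constant.

In the even case $DY=C$, $DC\equiv-4n^2z$ and $Dz=0$. Thus $D^{2l+1}G$ is congruent to a nonzero multiple of $g_lz^{l+1}$, and $g_l=0$. Then $D^{2l}G$ is congruent to a nonzero multiple of $f_lz^l$, and $f_l=0$.

In the odd case $DC\equiv0$, so $D^lG\equiv l!\,(f_l+g_lC)C^l$. Since $C^2\equiv-4n^2Q(H,0)$, we get $f_l+g_lC\equiv0$. Modulo $X$, the function $C$ is odd in $p$ or in $q$, while $H$ is even in both. Hence $f_l=g_l=0$.
\end{proof}

The formula for $N$ has two immediate consequences. First, $N$ is even whenever $U\ne0$, as conjectured in \cite{EWY}. Second, $s\le d\le N$ and $n\le N$. So the potentials with a given least order $N$ form finitely many families, each with at most $N$ free constants $a_j$.

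\section{The bounded trajectories}

\subsection{Periods}

Take $I=(0,\infty)$. A trajectory is \emph{bounded} if it stays in a compact subset of $I\times J$ for all $t\in\mathbb R$. We count equilibria as periodic.

\begin{theorem}\label{T3}
Let $U$ be as in (i) and let $W$ be admissible.

(a) $W$ has at most one critical point. It is a nondegenerate minimum with positive value or a nondegenerate maximum with negative value, and this value is one of the $a_j$, say $a_1$.

(b) Every bounded trajectory is periodic. Write $\ve c_1=l/m$ in lowest terms. If neither $r$ nor $\vp$ is constant, the least period is
\[
T=l\,\frac{\pi}{2\omega}\quad(U=\omega^2r^2),\qquad T=l\,\frac{\pi|\gamma|}{2|E|^{3/2}}\quad(U=\gamma/r,\ H=E).
\]
\end{theorem}

\begin{proof}
(a) We use (\ref{ode}). At a point where $W\notin\{0,a_1,\dots,a_s\}$ it gives $W'\ne0$. At a zero of $W$ of order $h$, the sum $\sum c_j/t_j$ is an analytic function of $W$, so it vanishes to some order $ih$ with $i\geq0$. Then $h-1+ih=h$, which forces $h=1$. Near a point where $W=a_j$ we get
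\[
W'^2=\big(4a_j/c_j^2+o(1)\big)(W-a_j),
\]
so $W'=0$ and $W''=2a_j/c_j^2$ there. Two consecutive critical points would thus be a positive minimum and a negative maximum, which is absurd.

(b) In the time $\tau$ defined by $d\tau=u^2dt$, the angular motion is generated by $X$. Let $a$ be the value of $X$. By (a), either $\vp$ is constant and $a=a_1$, or $\vp$ oscillates about the minimum and $a>a_1>0$. As $a\neq0$, the radial potential $V_a$ has at most one critical point, which is nondegenerate. So $r(t)$ is constant or periodic. This settles the cases in which $r$ or $\vp$ is constant.

Otherwise let $w(h)$ be the length of the interval $\{W\le h\}$. By the proof of (a), $W$ does not take the values $a_j$ with $j\ge2$. The corresponding $t_j$ are therefore the same functions of $W$ on both sides of the minimum, while $t_1$ changes sign there. By (\ref{ode}), $w'(h)=c_1\sqrt{a_1}\big/\big(h\sqrt{h-a_1}\,\big)$. The angular period in $\tau$ is thus
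\begin{equation}\label{abel}
\int_{a_1}^a\frac{w'(h)\,dh}{\sqrt{a-h}}=\frac{\pi c_1}{\sqrt a}.
\end{equation}
During one radial period, $\tau$ increases by
\[
\int_{u_{\min}}^{u_{\max}}\frac{du}{\sqrt{E-V_a}}=\frac{\pi}{\ve\sqrt a}.
\]
The ratio of these two quantities is $\ve c_1=l/m$, so the trajectory first closes after $l$ radial periods. The radial period in $t$ is that of the oscillator or of the Kepler problem, namely $\pi/2\omega$ or $\pi|\gamma|/(2|E|^{3/2})$.
\end{proof}

\subsection{Comparison with the class of closed trajectories}

Call a smooth function $W$ a \emph{well} if its only critical point is a nondegenerate minimum $a_1>0$ and it has the same limit, finite or not, at both ends of $J$.

\begin{theorem}\label{T4}
Let $U=\omega^2r^2$ with $\omega>0$, or $U=\gamma/r$ with $\gamma<0$. Let $W$ be a well for which all bounded trajectories are closed. Then on every compact subinterval of $J$, $W$ is a $C^\infty$ limit of admissible functions. There are analytic wells of this kind for which $H$ is not superintegrable.
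\end{theorem}

\begin{proof}
We first recall the description of such wells \cite{OP,GG}. The left side of (\ref{abel}), multiplied by $\sqrt a/\pi$, is continuous in $a$ and takes rational values. So it is a rational constant $c_1$. By uniqueness for Abel's integral equation, $w(h)=2c_1\arccos\sqrt{a_1/h}$.

Define the smooth increasing coordinate $\psi$ on $J$ by $W=a_1/\cos^2\psi$, with $\psi=0$ at the minimum. The odd part of $\vp(\psi)$ is then $c_1\psi$. By Whitney's theorem, a smooth even function of $\psi$ is a smooth function of $\psi^2$, and hence of $W$. Therefore
\[
\vp=c_1\psi+\theta(W)\quad\text{with $\theta$ smooth.}
\]

Fix $a'<\sup W$ with $a'>a_1$. In $C^\infty[a_1,a']$ consider the closed span of the constants and of the functions $\arccos(x/\sqrt W)$ with $0<x<\sqrt{a_1}$. It contains their derivatives in $x$ at $x=0$, and so all odd positive powers of $W^{-1/2}$. By Weierstrass' theorem it is the whole space. Thus $\theta$ is a limit of finite sums $\vp_0+\sum_{j\ge2}c_j\arccos\sqrt{a_j/W}$ with $0<a_j<a_1$, and the $c_j$ may be taken rational.

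Substitute these sums for $\theta$. Eventually $\psi\mapsto\vp$ is still a diffeomorphism on the compact interval considered, and the inverse maps converge in $C^\infty$. The resulting functions $a_1/\cos^2\psi$ are admissible and converge to $W$. Examples proving the last assertion are given in Section 5.2.
\end{proof}

\section{Examples}

\subsection{The special case of the TTW system}

In (\ref{TTW}) let $\alpha,\beta,\omega>0$ and $0<k\vp<\pi/2$. Define $\eta$ by
\[
\frac{k\sqrt\alpha}{\cos k\vp}=\sqrt W\cos\eta,\qquad \frac{k\sqrt\beta}{\sin k\vp}=\sqrt W\sin\eta .
\]
Then (\ref{adm}) holds with
\[
\psi_{1,2}=k\vp\mp\eta,\qquad a_{1,2}=k^2(\sqrt\alpha\pm\sqrt\beta)^2,\qquad c_1=c_2=\frac1{2k}.
\]
If $\alpha=\beta$, then $\psi_2$ is constant and is omitted.

Let $k=m/l$ in lowest terms. Theorem \ref{T3} gives the closure theorem of \cite{TTW2}, with least period $l\pi/2\omega$. The value $\pi/2\omega$ stated there is the period of $r(t)$. It is the period of a generic trajectory only when $k$ is an integer.

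For $\alpha\ne\beta$ we have $n=2m$ and $d=2l$, so
\[
N=2(m+l-1).
\]
Integrals of this order were known \cite{KM,EWY}. Theorem \ref{T2} shows that there is no additional integral of lower order, and that $H,X,Y,C$ generate all integrals. For $\alpha=\beta$ we have $d=l$, so $N=2m+l-1$ for odd $l$ and $N=2m+l-2$ for even $l$. For integer $k$ the least order is always $2k$. This proves the classical counterpart of the minimality conjecture recalled in \cite{LT}.

\subsection{Wells with any number of parameters}

Choose $a_1,c_1>0$, distinct numbers $\kappa_j\in(0,1)$ and nonzero real $c_j$ ($2\le j\le s$) with $\sum_{j\ge2}|c_j|\kappa_j<c_1$. Put
\begin{equation}\label{ex}
W=\frac{a_1}{\cos^2\psi},\qquad \vp=c_1\psi+\sum_{j=2}^sc_j\arccos(\kappa_j\cos\psi),\qquad |\psi|<\frac\pi2 .
\end{equation}
Since $d\vp/d\psi\ge c_1-\sum|c_j|\kappa_j>0$, this is an analytic well in a sector of opening $\pi c_1$, and $W\to\infty$ at both walls.

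Let $U$ be as in Theorem \ref{T4}. The proof of Theorem \ref{T3} uses only the rationality of $c_1$, so all bounded trajectories are closed as soon as $c_1$ is rational. By the linear independence noted after (\ref{ode}), $W$ is admissible only if \emph{all} the $c_j$ are rational. The normalization in Theorem \ref{T1} is already fixed by $U$. So a rational $c_1$ and an irrational $c_2$ give closed trajectories with no additional polynomial integral.

For $c_1=1/2k$ and rational $c_j$, formula (\ref{ex}) gives superintegrable systems with arbitrarily many parameters that have the same sector and the same periods as (\ref{TTW}).

\subsection{Real forms and low orders}

Since $W$ is real, complex conjugation permutes the triples $(a_j,c_j,t_j)$ in (\ref{ode}). All admissible functions are therefore obtained as follows. Choose a value $w_0\ne0$, real $a_j$ with $w_0/a_j>1$, and conjugate pairs of nonreal $a_j$ with equal $c_j$ and conjugate branches $t_j$. Provided $\sum c_j/t_j\ne0$ at $W=w_0$, solve (\ref{ode}) with initial value $w_0$.

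The possible pairs $(n,d)$ for $N\le4$ are:
\begin{center}
\begin{tabular}{c|l|l|l}
$N$ & $U=0$ & $U=br^2$ & $U=\gamma/r$\\ \hline
1 & $(1,1)$ & & \\
2 & $(2,2),(2,1),(1,2)$ & $(2,2),(2,1)$ & $(1,2),(1,1)$\\
3 & $(3,1),(1,3)$ & & \\
4 & $(4,2),(4,1),(3,2),$ & $(4,2),(4,1),$ & $(2,2),(2,1),$\\
 & $(2,4),(2,3),(1,4)$ & $(2,4),(2,3)$ & $(1,4),(1,3)$
\end{tabular}
\end{center}
For $U=br^2$ and any even $N\ge4$, take $s=4$ and $c_j=1/(N-2)$. Then $\sigma(Y)$ is $p^2$ times a combination of $P_\pm^{N-2}$. This is an infinite family of exotic potentials with the leading term predicted in \cite{EWY}.

\subsection{Constant curvature}

On an open hemisphere or on the hyperbolic plane, of curvature $K$, write the metric in geodesic polar coordinates as $dr^2+S_K(r)^2d\vp^2$, and put $u=S_K'/S_K$. Then
\[
H=q^2+U+(u^2+K)X,\qquad \dot F=(u^2+K)(\delta+D)F,
\]
with the same operators (\ref{dD}). The algebra of integrals is unchanged. So Theorems \ref{T1} and \ref{T2} hold on these surfaces too, with $U=bu^{-2}$ or $U=\gamma u$, and with $H-KX$ in place of $H$.

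\section{Conclusion}

For real potentials that separate in polar coordinates, the classical superintegrability problem is now solved in every order. The radial part is of oscillator or Kepler type, so the additional radial potential of \cite{OP} never has an additional polynomial integral. Every nonzero angular part, standard or exotic, is given by the single formula (\ref{adm}). Closure of the trajectories requires one coefficient in that formula to be rational, whereas a polynomial integral requires all of them to be rational.

We have not treated the quantum problem. The factorizations (\ref{radfac}) and (\ref{angfac}) rely on commutativity, and the conjecture of \cite{EWY} on the Painlev\'e property of the quantum exotic potentials is not addressed by our method.

\end{document}
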